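\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[inline,shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{remark}{Remark}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bx}{\bm{x}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bE}{\bm{E}}

\title{Adaptive Optimistic Learning in Games:\\ A Short Proof of Convergence to Nash Equilibrium}
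\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Players who learn in a continuous game rarely know how smooth it is, so they must tune their step-sizes from their own observations. Hsieh, Antonakopoulos and Mertikopoulos (COLT 2021) showed that two optimistic methods tuned in this way converge to Nash equilibrium in variationally stable games. Their argument goes through a social regret analysis and eight lemmas. We give a short, self-contained proof of the same theorem under the same hypotheses, in which
\begin{enumerate*}[\itshape i\upshape)]
\item one computation treats both algorithms;
\item adaptivity is handled by one observation, namely that its total cost is negligible next to the squared path length of play; and
\item one summation yields every bound needed for convergence.
\end{enumerate*}
The constant regret bounds and the convergence of adaptive optimistic multiplicative weights in zero-sum games follow in a few more lines.
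\end{abstract}

\section{Introduction}

A basic goal of learning in games is to explain how players can reach an equilibrium that none of them is able to compute. Optimistic gradient methods provide one explanation: in convex-concave games, their iterates converge once the step-size is small relative to the Lipschitz constant of the game \cite{Pop80}. However, this constant depends on everybody's losses, and a player who sees only their own gradients cannot be expected to know it.

Hsieh, Antonakopoulos and Mertikopoulos \cite{HAM21} removed this requirement. In their main theorem, each player sets a learning rate from their own feedback, and the sequence of play still converges to a Nash equilibrium. The action sets may be unbounded, and the players may use different regularizers and algorithms. The proof is much longer than its constant step-size counterpart, because a player's rate may stay too aggressive forever while the rates of the others keep changing. This leads to the question that we address here: \emph{How much work does adaptivity really add?}

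\paragraph{Our contributions and related work.}
We show that it adds one lemma with a one-paragraph proof. Our proof of the theorem, which is given in full in Appendices \ref{app:lemmas} and \ref{app:main}, differs from the original in three ways.
\begin{enumerate}
\item \emph{One computation for both algorithms.} In \cite{HAM21}, the descent inequality is derived twice, from three-point identities for the Bregman divergence and for the Fenchel coupling. We derive it once, by comparing values of the functions that the algorithms minimize.
\item \emph{One summation.} The original proof first bounds the social regret, by means of two separate estimates for each player. It then reopens this bound to control the learning rates, and sums a second time to control the increments of play. We instead charge all errors to the squared path length (Lemma \ref{lem:adapt}). A single inequality with three nonnegative terms then gives all the required bounds.
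\item \emph{One cluster point.} We do not need the energy to converge at every equilibrium, so no quasi-Fej\'er lemma is involved. It suffices to restart the descent inequality near one cluster point.
\end{enumerate}

The algorithms, the energy functions and the statements below are those of \cite{HAM21}, and Lemma \ref{lem:energy} is a form of their template inequality. We also keep their two ways of recognizing a cluster point as an equilibrium. None of their lemmas is assumed.

Several other ingredients have precedents. Restarting at a cluster point goes back to Popov \cite{Pop80}; see Orabona \cite{Ora26} for a recent account. Anagnostides et al.\ \cite{APFS22} bound the squared path length using nonnegativity of regret, for tuned constant step-sizes. Common treatments of mirror descent and dual averaging appear in \cite{FHPF20,JKM19}. Splitting time when an adaptive rate crosses a threshold is a familiar device: it is one of the steps in \cite{HAM21}, and Tsuchiya, Luo and Ito \cite{TLI26} use a related stopping time to bound regret in finite games. Our point is that this device, once applied to the path length, can replace the entire regret analysis.

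Among other adaptive convergence results, \cite{ABM21} requires a step-size shared by all players, and \cite{HACM22} concerns unconstrained Euclidean updates. We know of no proof of the full theorem other than the original one.

\section{Learning in continuous games}

\subsection{Games and equilibria}

There are $N$ players. Player $i$ has a nonempty closed convex action set $\cX^i\subseteq\R^{d_i}$ and a loss $\ell^i$ defined on $\cX=\prod_i\cX^i$. Bold letters denote profiles, as in $\bx=(x^i,\bx^{-i})$. Each player has a norm $\norm{\cdot}$ with dual $\norm{\cdot}_*$. These may differ between players, and we put $\norm{\bx}^2=\sum_i\norm{x^i}^2$, with the same convention for the dual norms. The following is assumed throughout.

\begin{assumption}[Convexity and smoothness]\label{asm:game}
Each $\ell^i$ is continuous, and convex in $x^i$. Its subdifferential in $x^i$ has a Lipschitz selection $V^i\colon\cX\to\R^{d_i}$.
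\end{assumption}

We write $\bV=(V^i)_i$ and fix $L$ such that $\norm{\bV(\bx)-\bV(\bx')}_*\le L\norm{\bx-\bx'}$. A profile $\bp$ is a \emph{Nash equilibrium} if each $p^i$ minimizes $\ell^i(\cdot,\bp^{-i})$. By convexity, this is the case whenever
\begin{equation}\label{eq:VI}
\ip{V^i(\bp)}{u-p^i}\ge0\qquad\text{for all $i$ and all $u\in\cX^i$.}
\end{equation}

\begin{definition}
A game is \emph{variationally stable} if it has a Nash equilibrium and $\ip{\bV(\bx)}{\bx-\bx^\star}\ge0$ for every $\bx\in\cX$ and every equilibrium $\bx^\star$. It is \emph{strictly} so if, in addition, equality forces $\bx$ to be an equilibrium.
\end{definition}

\subsection{Feedback and regret}

In round $t=1,2,\dots$, player $i$ plays $x_t^i$ and observes $g_t^i=V^i(\bx_t)$. We set $g_0^i=0$. The \emph{individual regret} relative to a bounded set $\cP^i\subseteq\cX^i$ is
\[
\sup_{u\in\cP^i}\ \sum_{t\le T}\bigl[\ell^i(\bx_t)-\ell^i(u,\bx_t^{-i})\bigr],
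\]
and the \emph{social regret} is the sum of these quantities over the players. Regret plays no role in the proof of the main theorem.

\section{Optimism, adaptation, and energy}

We omit the player index whenever a single player is concerned; $\cX$ then stands for that player's action set.

\subsection{The two algorithms}

A \emph{regularizer} is a continuous, strongly convex function $h\colon\cX\to\R$ with a continuous selection of subgradients $\nabla h$ on $\dom\partial h$. This domain contains the relative interior $\ri\cX$. For $u\in\cX$ and $x\in\dom\partial h$, the Bregman divergence satisfies
\[
D(u,x):=h(u)-h(x)-\ip{\nabla h(x)}{u-x}\ \ge\ \tfrac{\mu}{2}\norm{u-x}^2,
\]
where $\mu>0$ is chosen small enough to serve for all players.

Each player keeps a base state $X_t$ and a learning rate $\lambda_t$, and plays
\begin{equation}\label{eq:play}
x_t=\argmin_{u\in\cX}\ \ip{g_{t-1}}{u}+\lambda_tD(u,X_t).
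\end{equation}
The base state follows either \emph{optimistic dual averaging} or \emph{dual stabilized optimistic mirror descent}:
\begin{align}
X_t&=\argmin_{u\in\cX}\ \textstyle\sum_{s<t}\ip{g_s}{u}+\lambda_th(u),\tag{OptDA}\label{eq:DA}\\
X_{t+1}&=\argmin_{u\in\cX}\ \ip{g_t}{u}+\lambda_tD(u,X_t)+(\lambda_{t+1}-\lambda_t)D(u,X_1).\tag{DS-OptMD}\label{eq:DS}
\end{align}
In the second case, $X_1\in\dom\partial h$ is arbitrary. Every objective above is a positive multiple of $h$ plus an affine function, so it has a unique minimizer, which lies in $\dom\partial h$.

\subsection{The adaptive learning rate}

Each player chooses their own $\tau>0$ and, in the spirit of \cite{RS13}, sets
\begin{equation}\tag{Adapt}\label{eq:adapt}
\lambda_t=\sqrt{\tau+\textstyle\sum_{s<t}\delta_s}\,,\qquad \delta_t=\norm{g_t-g_{t-1}}_*^2.
\end{equation}
We call a player \emph{adaptive} if they use \eqref{eq:play} and \eqref{eq:adapt} together with one of the two base updates.

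\subsection{Energy and reciprocity}

For a dual vector $y$, let $Q(y)$ be the minimizer of $h-\ip{y}{\cdot}$ on $\cX$. The Fenchel coupling is $F(u,y)=h(u)-\ip{y}{u}-\min_{\cX}(h-\ip{y}{\cdot})$. The player's \emph{energy} is
\[
E_t(u)=
\begin{cases}
\lambda_tF\bigl(u,-\lambda_t^{-1}\sum_{s<t}g_s\bigr)&\text{for \eqref{eq:DA},}\\[2pt]
\lambda_tD(u,X_t)&\text{for \eqref{eq:DS}.}
\end{cases}
\]
For \eqref{eq:DA}, this is just the objective defining $X_t$, shifted to have minimum zero. We also put $\varphi=E_1/\lambda_1\ge0$, which equals $h-\min h$ in the first case and $D(\cdot,X_1)$ in the second.

\begin{assumption}[Reciprocity]\label{asm:rec}
For a player using \eqref{eq:DA}, $Q(y_n)\to p$ implies $F(p,y_n)\to0$. For a player using \eqref{eq:DS}, $z_n\to p$ with $z_n\in\dom\partial h$ implies $D(p,z_n)\to0$.
\end{assumption}

These are the Fenchel and Bregman reciprocity conditions. The first implies the second, because $Q(\nabla h(z))=z$ and $F(\cdot,\nabla h(z))=D(\cdot,z)$. Hence Assumption \ref{asm:rec} covers both alternatives of \cite{HAM21}: Fenchel reciprocity with any mixture of the two algorithms, and Bregman reciprocity with \eqref{eq:DS} alone.

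\subsection{Two basic inequalities}

We measure a player's movement in round $t$ by
\[
m_t=\norm{x_t-X_t}^2+\norm{X_{t+1}-x_t}^2.
\]
The first inequality shows that movement dissipates energy, up to an error of order $\delta_t/\lambda_t$.

\begin{lemma}\label{lem:energy}
For an adaptive player and every $u\in\cX$, we have $E_t(u)\ge\frac{\mu\lambda_t}{2}\norm{u-X_t}^2$ and
\begin{equation}\label{eq:energy}
E_{t+1}(u)+\ip{g_t}{x_t-u}+\frac{\mu\lambda_t}{4}\,m_t\ \le\ E_t(u)+\Bigl(\varphi(u)+\frac1\mu\Bigr)\frac{\delta_t}{\lambda_t}.
\end{equation}
\end{lemma}

The second compares the accumulated errors with the squared path length, that is,
\[
A_T=\sum_{t\le T}\sum_i\frac{\delta_t^i}{\lambda_t^i}\qquad\text{with}\qquad M_T=\sum_{t\le T}\sum_i m_t^i.
\]

\begin{lemma}\label{lem:adapt}
Suppose that all players are adaptive. For every $\eta>0$, there is a finite $C_\eta$ such that
\[
A_T\le\eta M_T+C_\eta\qquad\text{for all $T$.}
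\]
Moreover, if $M_T$ is bounded, then so are all the learning rates.
\end{lemma}

The reason is that a player with a large rate pays little per unit of movement, while a player whose rate never becomes large has summable $\delta_t$ by the very definition \eqref{eq:adapt}. Both lemmas are proved in Appendix \ref{app:lemmas}.

\section{Convergence of the sequence of play}

\subsection{Main result: Convergence to Nash equilibrium}

The following is Theorem 7 of \cite{HAM21}.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{asm:game} and \ref{asm:rec} hold, and let every player be adaptive. Then $\bx_t$ converges to a Nash equilibrium in each of the following cases:
\begin{enumerate}[\itshape a\upshape)]
\item the game is strictly variationally stable;
\item the game is variationally stable and $\dom\partial h^i=\cX^i$ for every $i$.
\end{enumerate}
\end{theorem}

\begin{proof}[Idea of proof]
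Sum \eqref{eq:energy} at an equilibrium. By Lemma \ref{lem:adapt}, half of the dissipation absorbs the errors, so the errors are summable and the iterates are bounded. A cluster point is then an equilibrium. Reciprocity makes the energy at this point small at arbitrarily late times, and the remaining errors are too small to raise it again. The complete argument is in Appendix \ref{app:main}.
\end{proof}

\subsection{By-products: Regret and multiplicative weights}

The same summation recovers Theorems 3 and 5 of \cite{HAM21}.

\begin{corollary}\label{cor:regret}
If all players are adaptive, the social regret relative to any bounded comparator sets is bounded above. If the game is also variationally stable, so is every individual regret.
\end{corollary}

Optimistic multiplicative weights is \eqref{eq:DA} on a simplex with $h(x)=\sum_kx_k\log x_k$. This regularizer is not covered by case \emph{b}), so \cite[Theorem 8]{HAM21} treats it separately.

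\begin{theorem}\label{thm:omwu}
If both players of a finite zero-sum game use optimistic multiplicative weights with \eqref{eq:adapt}, then $\bx_t$ converges to a Nash equilibrium.
\end{theorem}

Like the original proof, ours starts from a strictly complementary equilibrium. It then reuses the last step of Theorem \ref{thm:main}, which removes the need to construct further equilibria and to compare two cluster points. For a tuned constant step-size, Orabona \cite{Ora26} covers all smooth convex-concave problems on simplices by a different boundary argument. Both results above are proved in Appendix \ref{app:extra}.

\section{Concluding remarks}

Once the cost of adaptation is measured against the path length, the adaptive theorem can be proved along the same lines as Popov's. The shorter proof also shows that some features of the algorithms are inessential. The square root in \eqref{eq:adapt} can be replaced by any nondecreasing, unbounded, sublinear function. In addition, case \emph{a}) holds for optimistic follow the regularized leader, a method that the convergence analysis of \cite{HAM21} does not cover. Appendix \ref{app:variants} gives the changes needed. Like the original, our argument uses compactness to find a cluster point and gives no rate of convergence for the iterates.

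\begin{thebibliography}{99}

\bibitem{APFS22} I.~Anagnostides, I.~Panageas, G.~Farina, and T.~Sandholm. On last-iterate convergence beyond zero-sum games. In \emph{ICML}, 2022. arXiv:2203.12056.

\bibitem{ABM21} K.~Antonakopoulos, E.~V. Belmega, and P.~Mertikopoulos. Adaptive extra-gradient methods for min-max optimization and games. In \emph{ICLR}, 2021. arXiv:2010.12100.

\bibitem{CT93} G.~Chen and M.~Teboulle. Convergence analysis of a proximal-like minimization algorithm using Bregman functions. \emph{SIAM Journal on Optimization}, 3(3):538--543, 1993.

\bibitem{FHPF20} H.~Fang, N.~J.~A. Harvey, V.~S. Portella, and M.~P. Friedlander. Online mirror descent and dual averaging: keeping pace in the dynamic case. In \emph{ICML}, 2020. arXiv:2006.02585.

\bibitem{GT56} A.~J. Goldman and A.~W. Tucker. Theory of linear programming. In \emph{Linear Inequalities and Related Systems}, pages 53--97. Princeton University Press, 1956.

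\bibitem{HACM22} Y.-G. Hsieh, K.~Antonakopoulos, V.~Cevher, and P.~Mertikopoulos. No-regret learning in games with noisy feedback: faster rates and adaptivity via learning rate separation. In \emph{NeurIPS}, 2022. arXiv:2206.06015.

\bibitem{HAM21} Y.-G. Hsieh, K.~Antonakopoulos, and P.~Mertikopoulos. Adaptive learning in continuous games: optimal regret bounds and convergence to Nash equilibrium. In \emph{COLT}, PMLR 134:2388--2422, 2021. arXiv:2104.12761.

\bibitem{JKM19} A.~Juditsky, J.~Kwon, and \'E.~Moulines. Unifying mirror descent and dual averaging. arXiv:1910.13742, 2019.

\bibitem{MPP18} P.~Mertikopoulos, C.~Papadimitriou, and G.~Piliouras. Cycles in adversarial regularized learning. In \emph{SODA}, 2018.

\bibitem{Ora26} F.~Orabona. Last-iterate convergence of optimistic multiplicative weight update. arXiv:2606.11773, 2026.

\bibitem{Pop80} L.~D. Popov. A modification of the Arrow--Hurwicz method for search of saddle points. \emph{Mathematical Notes}, 28(5):845--848, 1980.

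\bibitem{RS13} A.~Rakhlin and K.~Sridharan. Optimization, learning, and games with predictable sequences. In \emph{NeurIPS}, 2013.

\bibitem{TLI26} T.~Tsuchiya, H.~Luo, and S.~Ito. Scale-invariant fast convergence in games. arXiv:2602.11857, 2026.

\end{thebibliography}

\appendix

\section{Proofs of the basic inequalities}\label{app:lemmas}

\subsection{First-order optimality}

We need one standard fact \cite{CT93,HAM21}. We include its proof because $\nabla h$ is only a selection of subgradients.

\begin{lemma}\label{lem:opt}
Let $z$ minimize $f=\lambda h+\ip{b}{\cdot}+\mathrm{const}$ on $\cX$, where $\lambda>0$. Then, for all $u\in\cX$,
\[
\ip{\lambda\nabla h(z)+b}{u-z}\ge0,\qquad\text{equivalently,}\qquad f(u)-f(z)\ge\lambda D(u,z).
\]
\end{lemma}

\begin{proof}
Since $-b/\lambda\in\partial h(z)$, the vector $\nabla h(z)$ is defined. The equivalence is the definition of $D$. By density, we may take $u\in\ri\cX$. For $s\in(0,1]$, the point $z_s=z+s(u-z)$ then lies in $\ri\cX$, and
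\[
0\le f(z_s)-f(z)\le s\,\ip{\lambda\nabla h(z_s)+b}{u-z}.
\]
Divide by $s$ and let $s\to0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:energy}}

Put $P_t=\lambda_tD(\cdot,X_t)$ and $f=E_t+\ip{g_t}{\cdot}+(\lambda_{t+1}-\lambda_t)\varphi$. For both algorithms, $f$ is the objective defining $X_{t+1}$, up to an additive constant, and it equals $\lambda_{t+1}h$ plus an affine function. We have
\[
P_t\le E_t\qquad\text{and}\qquad E_{t+1}\le f-f(X_{t+1}).
\]
Indeed, for \eqref{eq:DS}, the first relation is an equality and the second is Lemma \ref{lem:opt}. For \eqref{eq:DA}, the first is Lemma \ref{lem:opt} and the second is an equality. The first relation gives the lower bound on $E_t$. Together with $\varphi(X_{t+1})\ge0$, the two relations give
\[
E_{t+1}(u)+P_t(X_{t+1})\le E_t(u)+\ip{g_t}{u-X_{t+1}}+(\lambda_{t+1}-\lambda_t)\varphi(u).
\]
Since $x_t$ minimizes $P_t+\ip{g_{t-1}}{\cdot}$, Lemma \ref{lem:opt} also gives
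\[
P_t(X_{t+1})+\ip{g_{t-1}}{X_{t+1}-x_t}\ge P_t(x_t)+\lambda_tD(X_{t+1},x_t)\ge\tfrac{\mu\lambda_t}{2}m_t.
\]
Eliminating $P_t(X_{t+1})$, we obtain
\[
E_{t+1}(u)+\ip{g_t}{x_t-u}+\tfrac{\mu\lambda_t}{2}m_t\le E_t(u)+(\lambda_{t+1}-\lambda_t)\varphi(u)+\ip{g_t-g_{t-1}}{x_t-X_{t+1}}.
\]
The last term is at most $\sqrt{\delta_tm_t}\le\frac{\delta_t}{\mu\lambda_t}+\frac{\mu\lambda_t}{4}m_t$, and $\lambda_{t+1}-\lambda_t=\frac{\delta_t}{\lambda_{t+1}+\lambda_t}\le\frac{\delta_t}{\lambda_t}$. This proves \eqref{eq:energy}.\qed

\subsection{Proof of Lemma \ref{lem:adapt}}

Let $S_T=\sum_{t\le T}\sum_i\delta_t^i$. For $t\ge2$, we have
\[
\textstyle\sum_i\delta_t^i\le L^2\norm{\bx_t-\bx_{t-1}}^2\le2L^2\bigl(\norm{\bx_t-\bX_t}^2+\norm{\bX_t-\bx_{t-1}}^2\bigr).
\]
Hence $S_T\le S_1+2L^2M_T$, which proves the second claim. Now fix $\Lambda>0$ with $2L^2/\Lambda\le\eta$. The terms $\delta_t^i/\lambda_t^i$ with $\lambda_t^i>\Lambda$ contribute at most $S_T/\Lambda\le S_1/\Lambda+\eta M_T$ to $A_T$. The other terms have a finite sum over all time. Indeed, as $\lambda_t^i$ is nondecreasing, either player $i$ has finitely many of them, or $\lambda_t^i\le\Lambda$ for all $t$. In the latter case, \eqref{eq:adapt} gives $\sum_t\delta_t^i/\lambda_t^i\le\Lambda^2/\lambda_1^i$.\qed

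\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Write
\[
\bE_t(\bu)=\sum_iE_t^i(u^i),\qquad a_t=\sum_i\frac{\delta_t^i}{\lambda_t^i},\qquad K(\bu)=\frac1\mu+\max_i\varphi^i(u^i),\qquad c=\frac\mu4\min_i\lambda_1^i.
\]
Adding Lemma \ref{lem:energy} over the players gives $\bE_t(\bu)\ge c\norm{\bu-\bX_t}^2$ and
\begin{equation}\label{eq:joint}
\bE_{t+1}(\bu)+\ip{\bV(\bx_t)}{\bx_t-\bu}+c\sum_im_t^i\ \le\ \bE_t(\bu)+K(\bu)\,a_t.
\end{equation}

\paragraph{Step 1: One summation.}
Sum \eqref{eq:joint} over $t\le T$ and apply Lemma \ref{lem:adapt} with $\eta=c/(2K(\bu))$. We obtain
\begin{equation}\label{eq:master}
\bE_{T+1}(\bu)+\sum_{t\le T}\ip{\bV(\bx_t)}{\bx_t-\bu}+\frac c2M_T\ \le\ C(\bu),
\end{equation}
where $C(\bu)$ does not depend on $T$. Take for $\bu$ an equilibrium $\bx^\star$. By variational stability, the three terms on the left are nonnegative, so each is bounded.
\begin{itemize}
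\item The first shows that $\bX_t$ is bounded.
\item The second shows that $\ip{\bV(\bx_t)}{\bx_t-\bx^\star}\to0$.
\item The third shows that $\bx_t-\bX_t\to0$ and $\bx_{t-1}-\bX_t\to0$. By Lemma \ref{lem:adapt}, it also shows that $\sum_ta_t<\infty$ and that the learning rates are bounded.
\end{itemize}

\paragraph{Step 2: A cluster point is an equilibrium.}
Choose an infinite set $J$ of rounds along which $\bX_t$ converges, say to $\bp\in\cX$. Then $\bx_t$ and $\bx_{t-1}$ also converge to $\bp$ along $J$.

In case \emph{a}), continuity gives $\ip{\bV(\bp)}{\bp-\bx^\star}=0$, so $\bp$ is an equilibrium by strictness.

In case \emph{b}), Lemma \ref{lem:opt} applied to \eqref{eq:play} gives, for $t\ge2$ and $u\in\cX^i$,
\[
\bigl\langle V^i(\bx_{t-1})+\lambda_t^i\bigl(\nabla h^i(x_t^i)-\nabla h^i(X_t^i)\bigr),\,u-x_t^i\bigr\rangle\ge0.
\]
Here $\nabla h^i$ is continuous at $p^i$ and $\lambda_t^i$ is bounded. The limit along $J$ is therefore \eqref{eq:VI}, and $\bp$ is an equilibrium.

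\paragraph{Step 3: Restart.}
Since $\bp$ is an equilibrium, $\ip{\bV(\bx_t)}{\bx_t-\bp}\ge0$ for all $t$. Summing \eqref{eq:joint} with $\bu=\bp$ from round $s$ onward yields
\[
c\,\limsup_{T\to\infty}\norm{\bX_T-\bp}^2\ \le\ \bE_s(\bp)+K(\bp)\sum_{t\ge s}a_t.
\]
Let $s\to\infty$ along $J$. The first term on the right vanishes by Assumption \ref{asm:rec} and the boundedness of the learning rates. The second is the tail of a convergent series. Hence $\bX_t\to\bp$, and so $\bx_t\to\bp$.\qed

\section{Proofs of the by-products}\label{app:extra}

Nothing in this appendix is needed for Theorem \ref{thm:main}.

\subsection{Proof of Corollary \ref{cor:regret}}

Inequality \eqref{eq:master} does not use variational stability. Its constant can be chosen uniformly for $\bu$ in a bounded set, because the functions $\varphi^i$ are bounded there. By convexity of the losses, the social regret is thus at most $C-\frac c2M_T\le C$. In a variationally stable game, Step 1 gives $\sum_ta_t<\infty$, so summing \eqref{eq:energy} for a single player bounds that player's regret.\qed

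\subsection{Proof of Theorem \ref{thm:omwu}}

In a finite zero-sum game, $\bV$ is linear and skew-symmetric, so
\begin{equation}\label{eq:skew}
\ip{\bV(\bx)}{\bx-\bu}=\ip{\bV(\bu)}{\bx-\bu}\qquad\text{for all $\bx,\bu\in\cX$.}
\end{equation}
In particular, the game is variationally stable and Step 1 applies. The energy $E_t$ is $\lambda_t$ times the Kullback--Leibler divergence $D(\cdot,X_t)$, for which Assumption \ref{asm:rec} holds.

We use the strict complementarity theorem \cite{GT56,MPP18}: \emph{a finite two-player zero-sum game has an equilibrium $\bx^\star$ at which each player's pure best responses are exactly the strategies in their support.} Let $r(\bx)$ be the total mass that $\bx$ places outside $\supp\bx^\star$. Then $\ip{\bV(\bx^\star)}{\bx-\bx^\star}\ge\gamma\,r(\bx)$ for some $\gamma>0$. By \eqref{eq:skew} and \eqref{eq:master}, it follows that $\sum_tr(\bx_t)<\infty$.

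Take $\bp$ and $J$ as in Step 2. Since $\bE_t(\bx^\star)$ is bounded, $\supp\bp\supseteq\supp\bx^\star$. The rates $\lambda_t^i$ have finite positive limits, so passing to the limit along $J$ in $x_{t,k}^i\propto X_{t,k}^i\exp(-g_{t-1,k}^i/\lambda_t^i)$ shows that $V_k^i(\bp)$ takes a single value $w^i$ for $k\in\supp p^i$. By \eqref{eq:skew}, for a suitable constant $C$,
\[
\ip{\bV(\bx_t)}{\bx_t-\bp}=\sum_i\sum_{k\notin\supp p^i}\bigl(V_k^i(\bp)-w^i\bigr)x_{t,k}^i\ \ge\ -C\,r(\bx_t).
\]
Step 3 therefore applies with the summable term $Cr(\bx_t)$ added to the errors, and $\bx_t\to\bp$. Finally, a profitable deviation from $\bp$ would produce linear regret, contrary to Corollary \ref{cor:regret}. So $\bp$ is an equilibrium.\qed

\subsection{Two variants}\label{app:variants}

\begin{remark}[Other learning rates]
Let $\lambda_t^i=\rho^i(\sum_{s<t}\delta_s^i)$, where $\rho^i\colon[0,\infty)\to(0,\infty)$ is nondecreasing and unbounded, with $\rho^i(s)=o(s)$. Replace the error $\delta_t/\lambda_t$ throughout by $\delta_t/\lambda_t+\lambda_{t+1}-\lambda_t$. Lemma \ref{lem:energy} then holds without the final estimate of its proof. In Lemma \ref{lem:adapt}, a bounded rate still forces $\sum_t\delta_t^i<\infty$. The added terms telescope to at most $\sum_i\rho^i(S_T)$, which is below any prescribed positive multiple of $S_T$ plus a constant. So both lemmas, and hence Theorem \ref{thm:main}, remain valid.
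\end{remark}

\begin{remark}[Optimistic follow the regularized leader]
This method plays the minimizer of $E_t+\ip{g_{t-1}}{\cdot}$, with $E_t$ and $X_t$ as in \eqref{eq:DA}. The proof of Lemma \ref{lem:energy} goes through with $E_t$ in place of $P_t$, since $E_t$ is $\lambda_th$ plus an affine function and $E_t\ge\frac{\mu\lambda_t}{2}\norm{\cdot-X_t}^2$. The rule \eqref{eq:play} is used nowhere else in case \emph{a}). Under Fenchel reciprocity, that case of Theorem \ref{thm:main} therefore holds for this method as well.
\end{remark}

\end{document}
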